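\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EHF}{E_{\rm HF}}

\begin{document}

\title[Complex Hartree--Fock ground states]{Complex and noncollinear Hartree--Fock ground states of neutral molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Coulomb Hamiltonian of a molecule is real and does not involve spin. We prove that its Hartree--Fock minimum need not be attained by real orbitals, nor by products of space and spin functions. The examples are explicit neutral molecules. For an equilateral ${\rm H}_3$ no minimizer is of product type. For a pyramidal ${\rm H}_6$ every minimizer has noncoplanar spins, so that it breaks every symmetry generated by spin rotations and complex conjugation. The proof reduces the full minimization problem to a classical Heisenberg model, with an error at most $e^{-2R}$ when the protons are at least $R\ge 40$ Bohr radii apart. The coupling constant changes sign with the distance, and it follows that the Hartree--Fock ground state of ${\rm H}_2$ is ferromagnetic for $R\ge 60$.
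\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

We study the Hartree--Fock ground states of $N$ electrons in the field of $N$ protons fixed at $X_1,\dots,X_N\in\R^3$. In atomic units the Hamiltonian is
\begin{equation}\label{H}
H=\sum_{k=1}^N\Big(-\frac12\Delta_k-\sum_{i=1}^N\frac1{|x_k-X_i|}\Big)+\sum_{k<l}\frac1{|x_k-x_l|}+\sum_{i<j}\frac1{|X_i-X_j|}+\frac N2 ,
\end{equation}
acting on $\bigwedge^NL^2(\R^3;\C^2)$. The last term puts the energy of $N$ isolated atoms at zero. The Hartree--Fock energy is
\begin{equation}\label{EHF}
\EHF=\inf\big\{\cE(\Psi):\ \Psi=u_1\wedge\dots\wedge u_N\ne0\big\},\qquad \cE(\Psi)=\frac{\la\Psi,H\Psi\ra}{\|\Psi\|^2},
\end{equation}
where the orbitals $u_k$ range over $H^1(\R^3;\C^2)$.

Lieb and Simon \cite{LS} proved that the infimum is attained for every neutral molecule (see also \cite{Lions}). The existence theory leaves open two questions about the form of the minimizer:
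\begin{itemize}
\item[(Q1)] Can the minimizing orbitals be chosen real?
\item[(Q2)] Can they be chosen as orthonormal products $f_k(x)\xi_k$ of a scalar function and a constant spinor?
\end{itemize}
Both restrictions are routinely imposed in electronic structure calculations. An exact ground state can always be chosen real and with a definite spin component. The argument for this uses linear combinations, which are not available in the set of Slater determinants.

The possible symmetry types of Hartree--Fock solutions were classified by Fukutome \cite{Fuk}. Computations in finite basis sets have produced noncollinear and complex solutions of low energy, especially for frustrated systems such as hydrogen rings and fullerenes \cite{ML,GDFL,JRS,HJS}. Negative answers are therefore expected. Such computations give upper bounds on the energy, whereas a proof needs a lower bound on the energy of \emph{all} real, or product type, determinants.

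The rigorous results known to us do not decide the matter. Griesemer and Hantsch \cite{GH} proved that the minimizer of a closed shell ion with large nuclear charge is unique, so that in this case both answers are positive. Other kinds of symmetry breaking have been established for open shells \cite{BLLS}, for the Hubbard model \cite{BLS}, for the translation invariant electron gas \cite{GL}, and for ${\rm H}_2$ with a local exchange term \cite{HHLMSW}. We refer to \cite{Bach} for a review.

We prove that the answer to both (Q1) and (Q2) is negative, already for neutral molecules with unit nuclear charges (Theorem \ref{Thm3}). For three protons forming an equilateral triangle of side $40$, no minimizer is of product type. For six protons forming a pentagonal pyramid with all edges of length $40$, no minimizer is real, and in fact every minimizer belongs to the least symmetric of Fukutome's classes. In both cases we bound from below the energy lost by the restriction.

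The main step is a reduction of \eqref{EHF} to the classical Heisenberg model
\[
\text{const}+\frac12\sum_{i<j}J(|X_i-X_j|)\,n_i\cdot n_j,\qquad n_i\in\mathbb S^2 .
\]
It is of Lyapunov--Schmidt type: we project onto single-well states and eliminate an exponentially small remainder, as was done for double-well nonlinear Schr\"odinger equations in \cite{KKSW,FS}. Two further difficulties arise here. First, the reduction has to cover all determinants of low energy. We achieve this by means of the spectral gap of the linear operator $H$. Second, we cannot let the distances tend to infinity. The coupling $J$ turns out to be close to that of Heitler and London \cite{HL,Sug}, which becomes ferromagnetic at about $50$ Bohr radii \cite{Her}. Frustration is thus confined to a bounded range of distances, and all constants have to be explicit. The numerical inequalities we use can be checked by hand.

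Section \ref{Sec2} contains the assumptions and the estimates on the linear problem. The reduction (Theorem \ref{Thm1}) is proved in Section \ref{Sec3}. Section \ref{Sec4} deals with the spin model, and Section \ref{Sec5} draws the consequences for the molecules. Some two-centre integrals are estimated in the Appendix.

{\it Notation.}
\begin{itemize}
\item[$\bullet$] $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$, and $u^\dagger w$ is the pointwise scalar product in $\C^2$. Wedge products are normalized by $\la\bigwedge w_k,\bigwedge u_k\ra=\det\la w_k,u_l\ra$.
\item[$\bullet$] $O(a)$ denotes a number, or a function, whose modulus, or $L^2$ norm, is at most $a$. There is no hidden constant.
\item[$\bullet$] $V[f]=f*|x|^{-1}$, $\ [f]=\int|f|+\sup V[|f|]$, and $\|u\|_*=\|u\|+2\|\nabla u\|$. Hardy's inequality $\|u/|x-a|\|\le2\|\nabla u\|$ gives $[\,|u||w|\,]\le\|u\|\,\|w\|_*$.
\end{itemize}

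\section{Assumptions and preliminary results}\label{Sec2}

\subsection{Single-well states}

The following assumption is in force in the whole paper.

\begin{hypothesis}\label{Hyp1}
Let $d_{ij}=|X_i-X_j|$. Then $2\le N\le6$ and $R:=\min_{i\ne j}d_{ij}\ge40$.
\end{hypothesis}

We use the two small parameters $\nu=e^{-R}$ and $\eps=e^{-7R/8}$. They satisfy
\begin{equation}\label{small}
\eps\le6.4\cdot10^{-16},\quad R\nu\le0.27\eps,\quad \eps^2\le10^{-13}\nu,\quad \eps^3\le1.4\cdot10^{-11}\nu^2 .
\end{equation}

Let $r_i=|x-X_i|$ and $\ph_i=\pi^{-1/2}e^{-r_i}$, and let $P_i$ be the projection onto $\ph_i$ in $L^2(\R^3)$. The operator $h_i=-\frac12\Delta-\frac1{r_i}+\frac12$ satisfies
\begin{equation}\label{hyd}
h_i\ph_i=0,\qquad h_i\ge\tfrac38(1-P_i),
\end{equation}
and $\int r_i^n\ph_i^2=(n+2)!/2^{n+1}$. The electrostatic potential of the neutral atom is
\[
U_i=V[\ph_i^2]-r_i^{-1}=-(1+r_i^{-1})e^{-2r_i},\qquad |U_i|\le e^{-r_i}/r_i .
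\]
We put $\vartheta_i=e^{7r_i/8}\ph_i$, so that $\|\vartheta_i\|=\sqrt{512}<22.63$ and $\|\nabla\vartheta_i\|=\|\vartheta_i\|/8$. Products of functions localized at different nuclei will be estimated by
\begin{equation}\label{sep}
e^{-7r_i/8}e^{-7r_j/8}\le\eps\qquad(i\ne j).
\end{equation}

For $i\ne j$ and $d=d_{ij}$ let $\tau=\tau_{ij}=\ph_i\ph_j$. Its integral is
\[
S=S(d)=p(d)e^{-d},\qquad p(d)=1+d+d^2/3 .
\]
We have $S\le3.9\eps$ and $\tau\le e^{-d}/\pi$. Splitting the Coulomb kernel at distance $1$ gives
\begin{equation}\label{tau}
V[\tau]\le S+2e^{-d}\le4\eps,\qquad[\tau]\le2.01S\le8\eps,\qquad\int|U_j|\ph_i^2\le e^{-d}[\tau].
\end{equation}

For a $2\times2$ matrix $a$, let $\Lambda_i(a)$ be the sum over the $N$ electrons of the one-particle operator $P_i\otimes a$. With $\sigma$ the vector of Pauli matrices, the \emph{local spins} of a normalized state $\Psi$ are
\[
m_i(\Psi)=\la\Psi,\Lambda_i(\sigma)\Psi\ra\in\R^3,\qquad i=1,\dots,N .
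\]

\subsection{Interaction between two atoms}

On the full tensor product we can write
\begin{equation}\label{split}
H=\sum_ih_i(x_i)+\sum_{i<j}W_{ij}(x_i,x_j),
\end{equation}
where
\[
W_{ij}(x,x')=W_{ji}(x',x)=\frac1{|x-x'|}+\frac1{d_{ij}}-\frac1{r_j(x)}-\frac1{r_i(x')} .
\]
We set $W_{ij}(g)=\int W_{ij}(\cdot,x')g(x')\,dx'$ and $W_{ij}(f,g)=\int f\,W_{ij}(g)$. Then
\begin{equation}\label{Wb}
\begin{gathered}
|W_{ij}(f,g)|\le2[f][g],\qquad\|u\,W_{ij}(g)\|\le2\|u\|_*[g],\\
\|W_{ij}\,u\otimes w\|\le2\|u\|_*\|w\|_*,\qquad W_{ij}(\ph_j^2)=U_j-U_j(X_i).
\end{gathered}
\end{equation}
The Coulomb and exchange integrals of Heitler and London are
\[
Q(d)=W_{ij}(\ph_i^2,\ph_j^2),\qquad J_{\rm HL}(d)=-W_{ij}(\tau,\tau).
\]
By \eqref{tau} and \eqref{Wb}, $|Q|\le3e^{-d}S\le\eps^2$ and $|J_{\rm HL}|\le8.1S^2$.

\begin{lemma}\label{L1}
$\|W_{ij}\,\ph_i\otimes\ph_j\|\le13\,d_{ij}^{-3}$.
\end{lemma}

\begin{proof}
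Let $r=r_i(x)$ and $r'=r_j(x')$. The function $W_{ij}$ is a mixed second difference of $|x|^{-1}$, and $(1-t)^{-3}\le2^{6t}$ for $0\le t\le\frac12$. Hence, for $r+r'\le d/2$,
\[
|W_{ij}|\le2rr'(d-r-r')^{-3}\le2d^{-3}rr'e^{(r+r')/8}.
\]
This region contributes at most $2d^{-3}\|r_ie^{r_i/8}\ph_i\|^2=6(8/7)^5d^{-3}\le11.7d^{-3}$ to the norm. By Hardy's inequality $\|W_{ij}\vartheta_i\otimes\vartheta_j\|\le512$. The region $r+r'>d/2$ therefore contributes at most $512e^{-7d/16}\le d^{-3}$.
\end{proof}

\subsection{The linear operator}

Define a linear map $T$ on $(\C^2)^{\otimes N}$ by
\[
T(\chi_1\otimes\dots\otimes\chi_N)=\ph_1\chi_1\wedge\dots\wedge\ph_N\chi_N .
\]
Let $\Pi$ be the orthogonal projection onto its range, and $\Pi^\perp=1-\Pi$.

\begin{lemma}\label{L2}
We have $\|T^*T-1\|\le10^{-20}$, $\|\Pi H\Pi\|\le10^{-20}$ and $\|HT\|\le0.0031$. If $\|a\|\le1$ and $a_i$ denotes $a$ acting on the $i$-th factor, then $\|\Lambda_i(a)T-Ta_i\|\le10^{-12}$.
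\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector, $f=(\bigotimes\ph_k)\xi$ and $W=\sum_{i<j}W_{ij}$, so that $Hf=Wf$. The numbers $\|T\xi\|^2$, $\la T\xi,HT\xi\ra$ and $\|HT\xi\|^2$ are the signed sums, over at most $720$ permutations $\pi$, of $\la\pi f,f\ra$, $\la\pi f,Wf\ra$ and $\la\pi(Wf),Wf\ra$.

For $\pi={\rm id}$ these terms are $1$, $O(15\eps^2)$ and, by Lemma \ref{L1}, at most $(195/40^3)^2$. Any other $\pi$ moves at least two indices. By \eqref{sep}, \eqref{tau} and \eqref{Wb} the terms are then bounded by $16\eps^2$, by $15\cdot18\,(8\eps)^2$ and by
\[
\eps^2\|W\textstyle\bigotimes\vartheta_k\|^2\le15^2\cdot512^6\eps^2\le2\cdot10^{-12}.
\]
This proves the first three bounds. The last one follows from $\|(\Lambda_i(a)-a_i)f\|\le20\eps$, since antisymmetrization increases norms by a factor at most $\sqrt{720}$.
\end{proof}

\begin{lemma}\label{L3}
Every antisymmetric $Z$ in the form domain of $H$ satisfies
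\[
\la Z,HZ\ra\ge0.12\,\|\Pi^\perp Z\|^2-0.008\,\|\Pi^\perp Z\|\,\|\Pi Z\|-10^{-20}\|Z\|^2 .
\]
\end{lemma}

\begin{proof}
We first show that $H\ge\frac18$ on a subspace of codimension $2^N$. We use Onsager's smearing argument \cite{Ons}. Let $\zeta(r)=(1-r/20)_+^2/r$. The function $1/r-\zeta(r)$ is the interaction of two unit charges spread uniformly over spheres of radius $10$. It is thus of positive type, and it equals $\frac1{10}$ at $r=0$. Applying this to all $2N$ charges we get
\[
H\ge\sum_k L(x_k)+\sum_{k<l}\zeta(|x_k-x_l|),\qquad L=-\tfrac12\Delta+\tfrac25-\sum_i\zeta(r_i).
\]
The balls $B_i=\{r_i<20\}$ are disjoint, and $L=h_i-r_i/400$ in $B_i$.

Let $\theta_i$ equal $1$ for $r_i\le10$, $\cos(\pi(r_i-10)/20)$ for $10\le r_i\le20$, and $0$ elsewhere. Let $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$. The IMS localization error of this partition is at most $\frac1{80}$, and it is supported where $10\le r_i\le20$ for some $i$. On the support of $\theta_0$, the potential of $L$ minus this error exceeds $\frac14$. In $B_i$ we use
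\[
b=\tfrac1{400}\min(r_i,20)+\tfrac1{80}1_{\{r_i>10\}},\qquad 0\le b\le\tfrac1{16},\qquad\la\ph_i,b\ph_i\ra\le0.004 .
\]
From $b\le2P_ibP_i+2(1-P_i)b(1-P_i)$ and \eqref{hyd} we get $h_i-b\ge\frac14-0.258P_i$. Let $e_i=\theta_i\ph_i/\|\theta_i\ph_i\|$ and let $P$ be the projection onto the span of the $e_i$. Summing the localized estimates gives $L\ge\frac14(1-P)-0.008$. Hence
\[
H+0.048\ge H':=\frac14\sum_k(1-P)(x_k)+\sum_{k<l}\zeta(|x_k-x_l|).
\]

The operator $H'$ preserves the assignment of the electrons to the balls $B_i$ and to the exterior region. If some electron is in the exterior region, then $H'\ge\frac14$. Suppose that two electrons are in $B_i$, and let $P'$ project onto $e_i\otimes e_i$. Since $\theta_i$ is radially nonincreasing, $\int r_i^2e_i^2\le3$, so the mean of $|x-x'|$ in the state $e_i\otimes e_i$ is at most $\sqrt6$. By the Cauchy--Schwarz inequality, $|x-x'|^{-1}\ge P'/\sqrt6$. As $\zeta(r)\ge\frac3{4r}-\frac1{20}$, we obtain
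\[
H'\ge\tfrac14(1-P')+\tfrac3{4\sqrt6}P'-\tfrac1{20}\ge\tfrac15 .
\]
If each ball contains one electron, then $H'\ge\frac14$ on the orthogonal complement of the states $\bigwedge e_i\chi_i$. So $H\ge\frac15-0.048>\frac18$ on a subspace of codimension $2^N$.

Now let $Y=\Pi^\perp Y$ be a unit vector in the form domain. The space ${\rm Ran}\,\Pi+\C Y$ has dimension $2^N+1$, so it contains a state of energy at least $\frac18$. By Lemma \ref{L2}, $\|H\Pi\|\le0.004$ and $\|\Pi H\Pi\|\le10^{-20}$. This forces $\la Y,HY\ra\ge\frac18-0.004>0.12$. The lemma follows by expanding $Z=\Pi Z+\Pi^\perp Z$.
\end{proof}

\section{Reduction to classical spins}\label{Sec3}

The tail of the $i$-th orbital is deformed by the $j$-th atom, in a way that depends on the relative spin of the two electrons. To describe this, fix $i\ne j$ and let
\[
v_i=\min(r_i^{-1},\tfrac1{16}),\qquad K_jf=\ph_jV[\ph_jf],
\]
\begin{align*}
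A^\perp&=-\tfrac12\Delta+\tfrac12+U_j-v_i, & g^\perp&=U_j\ph_i,\\
A^\parallel&=A^\perp-K_j, & g^\parallel&=U_j\ph_i-\big(V[\tau]-S/r_i\big)\ph_j .
\end{align*}
Since $V[\ph_j^2]\ge K_j$, \eqref{hyd} gives $A^\parallel\ge\frac5{16}$ on $\{\ph_j\}^\perp$. Since $V[\ph_j^2]\ge(1+r_j)^{-1}\ge\frac25P_j$ by the Cauchy--Schwarz inequality, $A^\perp\ge\frac5{16}$ on the whole space. So there are unique real functions $y_{ij}^\perp,y_{ij}^\parallel\in H^2(\R^3)$ and a real number $\lambda$ with
\begin{equation}\label{corr}
A^\perp y^\perp_{ij}=-g^\perp,\qquad A^\parallel y^\parallel_{ij}=-g^\parallel+\lambda\ph_j,\qquad\la\ph_j,y_{ij}^\parallel\ra=0 .
\end{equation}
For $\sharp\in\{\perp,\parallel\}$ put $\rho^\sharp=\la y_{ij}^\sharp,A^\sharp y_{ij}^\sharp\ra=-\la g^\sharp,y_{ij}^\sharp\ra\ge0$. The numbers
\begin{equation}\label{CJ}
C=Q-2\rho^\perp,\qquad J=J_{\rm HL}-2\rho^\parallel+2\rho^\perp-2W_{ij}(\ph_iy^\parallel_{ji},\ph_jy^\parallel_{ij})
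\end{equation}
depend only on $d=d_{ij}$. The reduced energy is
\[
\cH(n)=\sum_{i<j}\Big(C(d_{ij})+J(d_{ij})\frac{1+n_i\cdot n_j}2\Big),\qquad n=(n_1,\dots,n_N)\in(\mathbb S^2)^N .
\]

\begin{theorem}\label{Thm1}
Under Hypothesis \ref{Hyp1} the following statements hold.
\begin{itemize}
\item[(i)] For $d\ge40$ we have $|C(d)|+|J(d)|\le10S(d)^2$ and
\[
-0.58\,d^2\le e^{2d}\big(J(d)-J_{\rm HL}(d)\big)\le14 .
\]
\item[(ii)] For every $n\in(\mathbb S^2)^N$ there is a Slater determinant with energy at most $\cH(n)+e^{-2R}$.
\item[(iii)] For every normalized Slater determinant $\Psi$ with $\cE(\Psi)\le e^{-R}$ there is $n\in(\mathbb S^2)^N$ such that
\[
\cE(\Psi)\ge\cH(n)-e^{-2R}\qquad\text{and}\qquad|m_i(\Psi)-n_i|\le10^{-6}\quad\text{for all }i .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{Rem1}
By (i), $|\cH|\le150S(R)^2\le10^{-9}e^{-R}$. So (iii) applies to every determinant with energy below $\EHF+\frac12e^{-R}$. In particular $|\EHF-\min\cH|\le e^{-2R}$.
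\end{remark}

The rest of this section is the proof of Theorem \ref{Thm1}. We attach a determinant to each spin configuration, compute its energy, and show that it is almost stationary. We then compare an arbitrary determinant of low energy with one of these.

\subsection{Estimates of the correctors}

The next lemma is proved in the Appendix.

\begin{lemma}\label{L4}
$\|g^\perp\|\le\sqrt2\,e^{-d}$ and $\|(1-P_j)g^\parallel\|\le0.3\,d\,e^{-d}$.
\end{lemma}

\begin{lemma}\label{L5}
Let $y$ be $y_{ij}^\perp$ or $y_{ij}^\parallel$, and let $z=e^{7r_j/8}y$. Then
\[
\|y\|\le de^{-d},\quad\|\nabla y\|\le2de^{-d},\quad\|h_iy\|\le222\eps,\quad\|z\|\le4100\eps,\quad\|\nabla z\|\le700\eps .
\]
\end{lemma}

\begin{proof}
The lower bound $\frac5{16}$ and Lemma \ref{L4} give the first estimate, and also
\begin{equation}\label{rho}
\rho^\perp\le6.4e^{-2d},\qquad\rho^\parallel\le0.288\,d^2e^{-2d}.
\end{equation}
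Since $\la y,r_j^{-1}y\ra\le\|y\|\|\nabla y\|$, we have $\rho^\sharp\ge\frac12(\|\nabla y\|-\|y\|)^2-\frac1{16}\|y\|^2$. This gives the second estimate.

For $y=y_{ij}^\parallel$ write \eqref{corr} as
\[
(-\tfrac12\Delta+\tfrac12-v_i)y=F:=-U_j\ph_i+V[\tau]\ph_j-S\ph_j/r_i-U_jy+K_jy+\lambda\ph_j .
\]
Here $|K_jy|\le2\|y\|\ph_j$ and $e^{7r_j/8}|U_j|\ph_i\le e^{-d}(1+r_j^{-1})\vartheta_j$. Moreover $\lambda=\la\ph_j,g^\parallel-v_iy\ra$. Both $\int V[\tau]\ph_j^2$ and $S\int\ph_j^2/r_i$ lie in $[0,4\eps]$, so $|\lambda|\le4.1\eps$. Estimating the six terms in order,
\[
\|e^{7r_j/8}F\|\le(0.2+90.6+22.7+1.1+12.3+92.8)\eps\le220\eps .
\]
For $y_{ij}^\perp$ only the first and fourth terms occur. The bound on $h_iy=F-(r_i^{-1}-v_i)y$ follows from Hardy's inequality.

Finally we use Agmon's method \cite{Agm}. Let $f=\min(7r_j/8,M)$ and test the equation with $e^{2f}y$. Since $\frac12-\frac1{16}-\frac{49}{128}=\frac7{128}$, we find
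\[
\tfrac12\|\nabla(e^fy)\|^2+\tfrac7{128}\|e^fy\|^2\le220\eps\,\|e^fy\| .
\]
The bounds on $z$ follow as $M\to\infty$.
\end{proof}

By Lemmas \ref{L1} and \ref{L5}, the last term of $J$ in \eqref{CJ} is $O(26d^{-1}e^{-2d})$. Together with \eqref{rho} and the bounds on $Q$ and $J_{\rm HL}$, this proves part (i) of the theorem.

\subsection{The approximate minimizers}

Let $\chi_1,\dots,\chi_N$ be unit spinors. Put $n_i=\chi_i^\dagger\sigma\chi_i$ and $c_{ij}=\chi_j^\dagger\chi_i$, so that $|c_{ij}|^2=(1+n_i\cdot n_j)/2$. Define
\[
\psi_i=\ph_i\chi_i,\qquad y_{ij}=y_{ij}^\parallel\,c_{ij}\chi_j+y_{ij}^\perp\,(\chi_i-c_{ij}\chi_j),\qquad y_i=\sum_{j\ne i}y_{ij},
\]
\[
u_i=\psi_i+y_i,\qquad\Phi_0=\psi_1\wedge\dots\wedge\psi_N,\qquad\Phi=u_1\wedge\dots\wedge u_N .
\]
The two spinors in $y_{ij}$ are orthogonal and their squared lengths add up to one. So $y_{ij}$ satisfies the bounds of Lemma \ref{L5}, and
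\begin{equation}\label{y1}
\|y_i\|\le1.4\eps,\quad\|y_i\|_*\le7\eps,\quad\|h_iy_i\|\le1200\eps,\quad\|e^{7r_j/8}y_{ij}\|_*\le6000\eps .
\end{equation}
By \eqref{sep}, for every $k\ne j$,
\begin{equation}\label{y2}
[\ph_k|y_{ij}|]\le1.4\cdot10^5\eps^2,\qquad\|U_ky_{ij}\|\le6000\eps^2 .
\end{equation}
On the support of $r_i^{-1}-v_i$ we have $e^{-7r_j/8}\le e^{14}\eps$, and therefore
\begin{equation}\label{y3}
\|(r_i^{-1}-v_i)y_{ij}\|\le7.3\cdot10^9\eps^2 .
\end{equation}
Let $\delta=1.5\cdot10^6\eps^2$ and $\hat\tau_{ij}=\tau_{ij}+\ph_jy_{ij}^\parallel+\ph_iy_{ji}^\parallel$. It follows from \eqref{tau}, \eqref{y1} and \eqref{y2} that, for $i\ne j$,
\begin{equation}\label{uu}
\begin{gathered}
[\,|u_i|^2-\ph_i^2]\le\delta,\qquad[u_j^\dagger u_i-c_{ij}\hat\tau_{ij}]\le\delta,\\
[\,|u_i|^2]\le3.1,\qquad[\hat\tau_{ij}]\le10\eps,\qquad[u_j^\dagger u_i]\le10\eps .
\end{gathered}
\end{equation}
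In particular, the Gram matrix of the $u_i$ has diagonal entries $1+O(\delta)$ and off-diagonal entries $O(10\eps)$. Hence $\|\Phi\|^2=1+O(10^7\eps^2)$. By Hadamard's inequality, $\|\Phi-\Phi_0\|\le9\eps$.

For any $w_1,\dots,w_N\in L^2$, \eqref{split} and $h_iu_i=h_iy_i$ give
\begin{equation}\label{exp}
\begin{split}
\Big\la\bigwedge w_k,H\Phi\Big\ra=\sum_\pi{\rm sgn}\,\pi\Big\{&\sum_i\la w_{\pi i},h_iy_i\ra\prod_{k\ne i}\la w_{\pi k},u_k\ra\\
&+\sum_{i<j}W_{ij}(w_{\pi i}^\dagger u_i,w_{\pi j}^\dagger u_j)\prod_{k\ne i,j}\la w_{\pi k},u_k\ra\Big\}.
\end{split}
\end{equation}
This sum has at most $720\cdot21=15120$ terms.

\begin{lemma}\label{L6}
$|\cE(\Phi)-\cH(n)|\le0.3\,\nu^2$.
\end{lemma}

\begin{proof}
We use \eqref{exp} with $w_k=u_k$. We keep the terms with $\pi={\rm id}$. For $\pi=(ij)$ we keep those containing $h_i$, $h_j$ or $W_{ij}$.

\emph{The discarded terms.} Each of them is $O(2\cdot10^5\eps^3)$. For a one-body term this holds by \eqref{y1}, since there are at least two off-diagonal Gram factors. For a two-body term in which $\pi$ moves at least three indices it follows from \eqref{Wb} and \eqref{uu}.

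In the remaining case $\pi$ is a transposition other than $(ij)$, say with $\pi j=j$. By \eqref{tau} and \eqref{y1}, $\int|U_j||u_k|^2\le20\eps^2$ for $k\ne j$. So \eqref{Wb} gives
\[
|W_{ij}(u_{\pi i}^\dagger u_i,|u_j|^2)|\le21\eps^2+2\delta\,[u_{\pi i}^\dagger u_i].
\]
There is one off-diagonal Gram factor if $\pi i\ne i$, and there are two if $\pi i=i$. The claim follows in both cases.

Replacing the diagonal Gram factors by $1$ in the kept terms, we arrive at
\begin{equation}\label{kept}
\la\Phi,H\Phi\ra=\sum_i\la y_i,h_iy_i\ra+\sum_{i<j}\big(I^1_{ij}-I^2_{ij}-I^3_{ij}\big)+O(4\cdot10^9\eps^3),
\end{equation}
where
\begin{gather*}
I^1_{ij}=W_{ij}(|u_i|^2,|u_j|^2),\qquad I^2_{ij}=W_{ij}(u_j^\dagger u_i,u_i^\dagger u_j),\\
I^3_{ij}=\la u_j,h_iy_i\ra\la u_i,u_j\ra+\la u_i,h_jy_j\ra\la u_j,u_i\ra .
\end{gather*}

\emph{The kept terms.} For $j\ne k$, an integration by parts together with \eqref{sep} and \eqref{y1} gives $|\la y_{ij},h_iy_{ik}\ra|\le\frac32\eps(6000\eps)^2$. There are at most $120$ such terms, so
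\[
\sum_i\la y_i,h_iy_i\ra=\sum_{i\ne j}\la y_{ij},h_iy_{ij}\ra+O(7\cdot10^9\eps^3).
\]

Now fix a pair $i<j$ and write $t=|c_{ij}|^2$, $y^\sharp=y_{ij}^\sharp$. The reflection exchanging $X_i$ and $X_j$ maps $y^\sharp_{ij}$ to $y^\sharp_{ji}$, which accounts for the factors $2$ below. We expand $I^1_{ij}$ around $Q$ by means of \eqref{Wb}. The products containing some $y_{ik}$ or $y_{jk}$ with $k\notin\{i,j\}$ number fewer than $100$. Each is $O(2000\eps^3)$, by \eqref{y1}, \eqref{y2} and $\|e^{7r_j/8}U_j\ph_i\|\le0.2\eps$. By \eqref{y3} we may also replace $h_i+U_j$ by $A^\perp$, since $r_i^{-1}-v_i$ and the weight give $|\la y_{ij},(r_i^{-1}-v_i)y_{ij}\ra|\le(6000e^{14}\eps^2)^2\le4\cdot10^4\eps^3$. Thus
\begin{align*}
&\la y_{ij},h_iy_{ij}\ra+\la y_{ji},h_jy_{ji}\ra+I^1_{ij}\\
&\qquad=Q+2t\la y^\parallel,A^\perp y^\parallel+2g^\perp\ra+2(1-t)\la y^\perp,A^\perp y^\perp+2g^\perp\ra+O(10^6\eps^3).
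\end{align*}

By \eqref{uu}, $I^2_{ij}=tW_{ij}(\hat\tau_{ij},\hat\tau_{ij})+O(40\eps\delta)$. Since $\int\ph_jy^\parallel=0$,
\begin{align*}
W_{ij}(\hat\tau_{ij},\hat\tau_{ij})={}&-J_{\rm HL}+4\la y^\parallel,V[\tau]\ph_j\ra+2\la y^\parallel,K_jy^\parallel\ra\\
&-2S\la y^\parallel,(r_i^{-1}+r_j^{-1})\ph_j\ra+2W_{ij}(\ph_iy^\parallel_{ji},\ph_jy^\parallel_{ij}).
\end{align*}
Finally, $h_i\ph_j=(r_j^{-1}-r_i^{-1})\ph_j$. By \eqref{y1} and \eqref{y2},
\[
\la u_j,h_iy_i\ra=c_{ij}\la y^\parallel,(r_j^{-1}-r_i^{-1})\ph_j\ra+O(\delta),\qquad\la u_i,u_j\ra=\bar c_{ij}S+O(\delta),
\]
and so
\[
I^3_{ij}=2tS\la y^\parallel,(r_j^{-1}-r_i^{-1})\ph_j\ra+O(24\eps\delta).
\]

Adding up, the contribution of the pair to \eqref{kept} is
\begin{align*}
Q&+2(1-t)\la y^\perp,A^\perp y^\perp+2g^\perp\ra\\
&+t\Big(J_{\rm HL}+2\la y^\parallel,A^\parallel y^\parallel+2g^\parallel\ra-2W_{ij}(\ph_iy^\parallel_{ji},\ph_jy^\parallel_{ij})\Big)+O(10^8\eps^3).
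\end{align*}
By \eqref{corr} and \eqref{CJ} this is $C+tJ+O(10^8\eps^3)$. After summing over the pairs and dividing by $\|\Phi\|^2$, the total error is less than $2\cdot10^{10}\eps^3\le0.3\nu^2$.
\end{proof}

Lemma \ref{L6} proves part (ii) of the theorem. Next we show that $\Phi$ is almost stationary. Let $\Phi_l(\eta)$ be the determinant obtained from $\Phi$ by replacing $u_l$ with $\eta$.

\begin{lemma}\label{L7}
We have $\|H\Phi\|\le0.0032$. If $\eta$ is orthogonal to $u_1,\dots,u_N$, then
\[
|\la\Phi_l(\eta),H\Phi\ra|\le0.05\,\nu\,\|\eta\| .
\]
\end{lemma}

\begin{proof}
By \eqref{split}, \eqref{Wb} and \eqref{y1}, $\|H(\bigotimes u_k-\bigotimes\psi_k)\|\le2\cdot10^4\eps$. Hence $\|H(\Phi-\Phi_0)\|\le10^6\eps$, and the first claim follows from Lemma \ref{L2}.

Let $\|\eta\|=1$. We use \eqref{exp} with $w_l=\eta$ and $w_k=u_k$ for $k\ne l$. A term vanishes unless $\eta$ appears in its $h$ or $W$ factor. That factor is then the scalar product of $\eta$ with $h_iy_i$ or with a function $u_iW_{ij}(u_m^\dagger u_j)$, $i\neq j$. By \eqref{Wb}, the latter has norm at most $62\eps$ if $m\ne j$, and at most $8\eps$ if $m=j$. So the terms with an off-diagonal Gram factor add up to $O(2\cdot10^8\eps^2)$. The other terms have $\pi={\rm id}$, or $\pi=(lj)$ together with the factor $W_{lj}$. Hence
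\[
\la\Phi_l(\eta),H\Phi\ra=\sum_{j\ne l}\la\eta,G_j\ra+O(3\cdot10^8\eps^2),
\]
where
\[
G_j=h_ly_{lj}+u_lW_{lj}(|u_j|^2)-u_jW_{jl}(u_j^\dagger u_l).
\]
From \eqref{Wb}, \eqref{y1}, \eqref{y2} and \eqref{uu} we get, modulo a multiple of $u_j$ in the second line,
\begin{align*}
u_lW_{lj}(|u_j|^2)&=U_j(\psi_l+y_{lj})+O(10^7\eps^2),\\
u_jW_{jl}(u_j^\dagger u_l)&=c_{lj}\chi_j\Big((V[\tau]-S/r_l)\ph_j+K_jy^\parallel_{lj}+\ph_jW_{jl}(\ph_ly^\parallel_{jl})\Big)+O(10^7\eps^2).
\end{align*}
We insert the equations \eqref{corr} for the pair $(l,j)$. Again modulo a multiple of $u_j$,
\[
G_j=c_{lj}\lambda\psi_j-(r_l^{-1}-v_l)y_{lj}-c_{lj}\psi_jW_{jl}(\ph_ly_{jl}^\parallel)+O(2\cdot10^7\eps^2).
\]
The first term contributes $O(6\eps^2)$, because $\la\eta,\psi_j\ra=-\la\eta,y_j\ra$. The second is estimated in \eqref{y3}. The norm of the third is at most $\|W_{jl}\ph_j\otimes\ph_l\|\,\|y_{jl}^\parallel\|\le13\nu/40^2$. The total is at most $0.041\nu+4\cdot10^{10}\eps^2\le0.05\nu$.
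\end{proof}

\subsection{Proof of the lower bound}

We now prove part (iii). Let $\Psi$ be a normalized Slater determinant with $\cE(\Psi)\le\nu$, and let $\gamma$ be the projection onto the span of its orbitals.

\emph{Step 1: $\Psi$ is close to some $\Phi_0$.} Lemma \ref{L3} gives $\|\Pi^\perp\Psi\|\le0.067$. The operator $\Lambda_i(1)$ counts the electrons in the state $\ph_i$, and $\|(\Lambda_i(1)-1)\Pi\|\le2\cdot10^{-12}$ by Lemma \ref{L2}. So the probability in the state $\Psi$ that $\Lambda_i(1)\ne1$ is at most $0.005$.

Let $\alpha\ge\beta$ be the eigenvalues of the compression of $\gamma$ to $\ph_i\otimes\C^2$. For a Slater determinant this probability equals $\alpha\beta+(1-\alpha)(1-\beta)$. This expression is at least $\min(\alpha,1-\alpha)$, and it is close to $1$ if $\alpha\le0.005$. Hence $\alpha\ge0.995$.

Choose $\chi_i$ to be the eigenvector belonging to $\alpha$. The matrix $(\la\psi_i,\gamma\psi_j\ra)$ then has eigenvalues in $[0,1+20\eps]$ and trace at least $N-0.03$. Its determinant is $|\la\Phi_0,\Psi\ra|^2$, which is therefore at least $0.96$.

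\emph{Step 2: decomposition of $\Psi$.} From now on let the $\chi_i$ be unit spinors that maximize $|\la\Phi_0,\Psi\ra|$, and let $\hat\Phi=\Phi/\|\Phi\|$. Write $\Psi=\kappa(\hat\Phi+Z)$ with $Z\perp\hat\Phi$. By Step 1, $|\kappa|^2\ge0.959$, and so $\|Z\|\le0.21$.

We use the parametrization of Thouless \cite{Tho}. As $\kappa\ne0$, the range of $\gamma$ is the graph of a linear map $\Theta$ from ${\rm span}\{u_k\}$ to its orthogonal complement. With $\eta_l=\Theta u_l$ we have $\hat\Phi+Z=\bigwedge(u_l+\eta_l)/\|\Phi\|$. The parts of different degree $k$ in $\eta$ are mutually orthogonal. Their squared norms are the elementary symmetric functions $s_k$ of the eigenvalues of $\Theta^*\Theta$, and $s_{k+1}\le s_1s_k/2$ for $k\ge1$. Hence $Z=Z_1+Z_2$ with
\begin{equation}\label{Z}
Z_1=\sum_l\frac{\Phi_l(\eta_l)}{\|\Phi\|},\qquad\sum_l\|\eta_l\|\le2.46\|Z\|,\qquad\|Z_2\|\le\frac{\|Z\|^2}{\sqrt2}\le0.15\|Z\| .
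\end{equation}

\emph{Step 3: $\Pi Z$ is small.} For $I\subset\{1,\dots,N\}$ let $\Phi_0^I$ be obtained from $\Phi_0$ by replacing $\chi_i$ with an orthogonal unit spinor $\chi_i'$ for each $i\in I$. These vectors are the images under $T$ of an orthonormal basis. Note that $|\la\ph_i\chi_i',u_k\ra|\le6\eps$ for all $k$, and that $|\la\ph_i\chi'_i,u_i\ra|\le\delta$.

If $|I|=1$, then $\la\Phi_0^I,\Psi\ra=0$ by maximality. Expanding the determinant, we get
\[
|\la\Phi_0^I,Z\ra|=|\la\Phi_0^I,\hat\Phi\ra|\le2\cdot10^6\eps^2\le2\cdot10^{-7}\nu .
\]
If $|I|\ge2$, every term in the determinant $\la\Phi_0^I,\Phi_l(\eta_l)\ra$ contains a factor $O(6\eps)$, and so $|\la\Phi_0^I,Z_1\ra|\le10^{-11}\|Z\|$. The same bound holds for $I=\emptyset$, because $Z_1\perp\Phi$. By Lemma \ref{L2} and \eqref{Z} it follows that $\|\Pi Z\|\le0.16\|Z\|+10^{-6}\nu$. Thus $\|\Pi Z\|^2\le0.03\|Z\|^2+10^{-10}\nu^2$, and Lemma \ref{L3} gives
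\[
\la Z,HZ\ra\ge0.11\|Z\|^2-10^{-10}\nu^2 .
\]

\emph{Step 4: conclusion.} By Lemma \ref{L7} and \eqref{Z},
\[
2|\la Z_1,H\hat\Phi\ra|\le0.25\,\nu\|Z\|,\qquad2|\la Z_2,H\hat\Phi\ra|\le0.005\|Z\|^2 .
\]
Since $|\cE(\Phi)|\le\nu$, we obtain
\begin{align*}
(1+\|Z\|^2)\big(\cE(\Psi)-\cE(\Phi)\big)&=2\,{\rm Re}\la Z,H\hat\Phi\ra+\la Z,(H-\cE(\Phi))Z\ra\\
&\ge0.1\|Z\|^2-0.25\,\nu\|Z\|-10^{-10}\nu^2\\
&\ge0.05\|Z\|^2-0.32\,\nu^2 .
\end{align*}
Together with Lemma \ref{L6} this gives
\[
\cE(\Psi)\ge\cH(n)+0.04\|Z\|^2-\nu^2 .
\]
This is the required energy bound. Because $\cE(\Psi)\le\nu$, it also gives $\|Z\|^2\le26\nu$. So, up to a phase, $\Psi=\Phi_0+O(2\cdot10^{-8})$. The last estimate of Lemma \ref{L2} now yields $|m_i(\Psi)-n_i|\le10^{-6}$. Theorem \ref{Thm1} is proved. \qed

\section{Ground states of the spin model}\label{Sec4}

We need the sign of $J$, and the ground states of the antiferromagnet on a triangle and on a wheel with five spokes. For unit vectors $n_k$ let
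\[
w_3=n_1\cdot n_2+n_2\cdot n_3+n_3\cdot n_1,\qquad w_6=\sum_{k=1}^5n_k\cdot n_{k'}+n_6\cdot\sum_{k=1}^5n_k ,
\]
where $k'$ is the successor of $k$ in the cycle $1,\dots,5$.

\begin{theorem}\label{Thm2}
The spin model has the following properties.
\begin{itemize}
\item[(i)] $J(40)\ge700\,e^{-80}$, and $J(d)\le-d^2e^{-2d}$ for all $d\ge60$.
\item[(ii)] If $n_1,n_2,n_3$ lie in a one-dimensional subspace, then $w_3\ge\min w_3+\frac12$.
\item[(iii)] If $n_1,\dots,n_6$ lie in a two-dimensional subspace, then $w_6\ge\min w_6+\frac1{20}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{Thm1}(i) and Lemma \ref{L8} in the Appendix, since $1650-0.58\cdot40^2>700$.

For (ii), note that $2w_3=|n_1+n_2+n_3|^2-3$. The minimum of $w_3$ is $-\frac32$, and $w_3\ge-1$ for collinear vectors.

For (iii) let $\mu=1-\cos\frac{4\pi}5=\frac{5+\sqrt5}4$ and $w_*=5\cos\frac{4\pi}5-\frac5{4\mu}$. The value $w_*$ is attained by $n_6=(0,0,1)$ and the vectors $n_k$ with third component $-\frac1{2\mu}$ and azimuth $\frac{4\pi k}5$. So $\min w_6\le w_*$.

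Suppose that the $n_k$ lie in a plane, which we identify with $\C$. Write $n_k=\sum_{q=0}^4a_qe^{2\pi iqk/5}$ for $k\le5$, and let $b^2=|a_1|^2+|a_4|^2$. The conditions $|n_k|=1$ imply, with indices modulo $5$,
\begin{equation}\label{unit}
\sum_q|a_q|^2=1,\qquad\sum_qa_{q+1}\bar a_q=0,\qquad\sum_qa_{q+2}\bar a_q=0 .
\end{equation}
Moreover
\[
w_6\ge5\sum_q|a_q|^2\cos\frac{2\pi q}5-5|a_0|=w_*+5\mu\Big(|a_0|-\frac1{2\mu}\Big)^2+\frac{5\sqrt5}2b^2 .
\]
Assume that $w_6<w_*+\frac1{20}$. Then $0.2<|a_0|<0.36$ and $b<0.1$. The second identity in \eqref{unit} gives $|a_2a_3|\le(\sqrt2|a_0|+1)b<0.151$. The first then gives
\[
(|a_2|-|a_3|)^2>1-0.36^2-0.01-0.302>0.7^2 .
\]
By the third identity, $0.14<|a_0|\,\big||a_2|-|a_3|\big|\le b+b^2/2<0.105$. This is a contradiction.
\end{proof}

\section{Symmetry breaking}\label{Sec5}

Let $\mathcal G$ be the group generated by the spin rotations $SU(2)$ and by complex conjugation on $L^2(\R^3;\C^2)$. It contains time reversal. It acts on Slater determinants and preserves $\cE$.

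\begin{definition}
A Slater determinant is \emph{of product type} if it is built from orthonormal orbitals $f_k(x)\xi_k$ with $f_k\in H^1(\R^3;\C)$ and $\xi_k\in\C^2$. It is \emph{partially symmetric} if it is invariant, up to a phase, under some $g\in\mathcal G\setminus\{\pm1\}$.
\end{definition}

The determinants of the usual spin-restricted and spin-unrestricted methods belong to both classes. Every determinant of real orbitals is partially symmetric, and so are its spin rotations.

\begin{theorem}\label{Thm3}
Consider the neutral molecules described by \eqref{H}.
\begin{itemize}
\item[(i)] Let $N=3$ and let the protons form an equilateral triangle of side $40$. Then every determinant $\Psi$ of product type satisfies
\[
\cE(\Psi)\ge\EHF+170\,e^{-80}.
\]
\item[(ii)] Let $N=6$ and let the protons form a pyramid over a regular pentagon, with all ten edges of length $40$. Then every determinant $\Psi$ whose local spins do not span $\R^3$ satisfies
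\[
\cE(\Psi)\ge\EHF+15\,e^{-80}.
\]
This applies to every partially symmetric determinant. In particular, no minimizer is a determinant of real orbitals.
\item[(iii)] Let $N=2$ and $R\ge60$. Then every minimizer satisfies $m_1\cdot m_2\ge0.99$.
\end{itemize}
\end{theorem}

\begin{remark}
The infima of $\cE$ over all determinants, over real ones and over those of product type depend continuously on the nuclei. Indeed, by Hardy's inequality, $\big||x-X|^{-1}-|x-X'|^{-1}\big|\le4|X-X'|(-\Delta)$ as quadratic forms. So (Q1) and (Q2) have negative answers on open sets of nuclear configurations.
\end{remark}

\begin{remark}
The exact ground state of ${\rm H}_2$ is a singlet at every distance. The sign change of $J_{\rm HL}$ is known to be a defect of the Heitler--London trial functions \cite{Her}. Part (iii) shows that optimizing the orbitals of a single determinant does not remove it.
\end{remark}

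\begin{remark}
Our molecules are far from their equilibrium geometries, and the energy differences are very small. The theorem says nothing about single atoms, for which noncollinear solutions have also been found numerically \cite{ML}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Remark \ref{Rem1} we may assume in each case that $\cE(\Psi)\le e^{-R}$. Let $n$ be given by Theorem \ref{Thm1}(iii). Then
\begin{equation}\label{final}
\cE(\Psi)-\EHF\ge\cH(n)-\min\cH-2e^{-2R}.
\end{equation}
The unit vectors $m_i/|m_i|$ are within $2\cdot10^{-6}$ of the $n_i$.

(ii) The five diagonals of the pentagon are longer than $64$. By Theorem \ref{Thm1}(i),
\[
\cH=\text{const}+\tfrac12J(40)\,w_6+O(0.01e^{-80}).
\]
Suppose that the $m_i$ lie in a two-dimensional subspace. Applying Theorem \ref{Thm2}(iii) to the vectors $m_i/|m_i|$ gives $w_6(n)\ge\min w_6+\frac1{20}-4\cdot10^{-5}$. By \eqref{final} and Theorem \ref{Thm2}(i),
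\[
e^{80}\big(\cE(\Psi)-\EHF\big)\ge350\big(\tfrac1{20}-4\cdot10^{-5}\big)-2.02>15 .
\]

Each $g\in\mathcal G$ acts on all the local spins by the same matrix $M_g\in O(3)$. Spin rotations act by rotations, and complex conjugation acts by ${\rm diag}(1,-1,1)$. Hence $M_g=1$ only for $g=\pm1$. If $\Psi$ is invariant under some $g\ne\pm1$, its local spins lie in $\ker(M_g-1)$, which has dimension at most two.

(i) Here $\cH=\text{const}+\frac12J(40)w_3$. We normalize the $\xi_k$ and call $\Psi$ collinear if any two of them are parallel or orthogonal. In that case $\Psi$ is invariant, up to a phase, under the spin rotations about one axis, and the $m_i$ lie on this axis. As above,
\[
e^{80}\big(\cE(\Psi)-\EHF\big)\ge350\big(\tfrac12-2\cdot10^{-5}\big)-2>170 .
\]

It remains to show that any $\Psi$ of product type can be replaced by a collinear one without raising the energy. As long as the orbitals stay orthonormal, the energy depends on the spinors only through the exchange term
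\[
-\sum_{k<l}|\xi_k^\dagger\xi_l|^2\int\bar f_kf_l\,V[f_k\bar f_l],
\]
and these integrals are nonnegative. If no two spinors are orthogonal, then the $f_k$ are orthonormal and we replace all the spinors by $\xi_1$. Otherwise we may assume $\xi_1\perp\xi_2$. If $\xi_3$ is orthogonal to $\xi_1$ or to $\xi_2$, then $\Psi$ is already collinear. If not, then $f_3\perp f_1,f_2$, and $\xi_3$ can be varied freely. The energy is an affine function of $|\xi_1^\dagger\xi_3|^2$, so one of the choices $\xi_3=\xi_1$, $\xi_3=\xi_2$ does not raise it.

(iii) For a minimizer, \eqref{final} and Theorem \ref{Thm2}(i) give $\frac12R^2(1-n_1\cdot n_2)\le2$. Hence $n_1\cdot n_2\ge1-\frac1{900}$, and the claim follows.
\end{proof}

\appendix

\section{Two-centre integrals}\label{App}

\subsection{Proof of Lemma \ref{L4}}

Write $r=r_j$ and let $\mu$ be the cosine of the angle between $x-X_j$ and $X_i-X_j$. Then $r_i\ge d-r\mu$, and
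\begin{align*}
e^{2d}\|U_j\ph_i\|^2&\le\frac1\pi\int(1+r^{-1})^2e^{-4r+2r\mu}dx\\
&=\int_0^\infty\frac{(1+r)^2}r\big(e^{-2r}-e^{-6r}\big)dr=\ln3+\frac89<2 .
\end{align*}
This is the first claim.

Next, $|r_i^{-1}-d^{-1}|\le r/(d\,r_i)$ and $r_i^{-1}\le(1+r/r_i)/d$. We use the second inequality twice and then Hardy's inequality:
\[
\|(1-P_j)r_i^{-1}\ph_j\|\le\frac{\|r\ph_j\|}{d^2}+\frac{\|r^2\ph_j\|+2\|\nabla(r^3\ph_j)\|}{d^3}\le\frac{2.2}{d^2}.
\]
Here the three norms are $\sqrt3$, $\sqrt{22.5}$ and $\sqrt{45}$.

It remains to treat $V[\tau]\ph_j$. The identity $\la f\ph_j,h_jf\ph_j\ra=\frac12\int|\nabla f|^2\ph_j^2$ and \eqref{hyd} give
\[
\|(1-P_j)V[\tau]\ph_j\|^2\le\frac43\int|\nabla V[\tau]|^2\ph_j^2 .
\]
Take coordinates $(x_\perp,x_3)$ centred at the midpoint of the two nuclei, with the third axis through them. We have
\[
\tau=\frac1\pi\int_d^\infty e^{-s}\,1_{\{r_i+r_j<s\}}\,ds ,
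\]
a superposition of homogeneous spheroids, each of which contains $X_j$.

We recall the classical formula for the field of a homogeneous ellipsoid \cite[Ch.~VII]{Kel}. In principal axes and for unit density, the potential satisfies $\partial_kV=-4\pi D_k(x)x_k$. The functions $D_k\ge0$ are constant inside the ellipsoid, where $D_1+D_2+D_3=1$, and outside it they do not exceed these constants. For a spheroid, $D_1=D_2\le\frac12$. It follows that
\[
|\nabla_\perp V[\tau]|\le2e^{-d}|x_\perp|,\qquad|\partial_3V[\tau](x)|\le\frac{2|x_3|}d\,F_0 ,
\]
where $F_0=|\partial_3V[\tau](X_j)|=\int\tau\mu r^{-2}dx$. Since $r+r_i\ge d+r(1-\mu)$ and $r+r_i\ge\max(d,2r-d)$,
\begin{align*}
F_0&\le2\int_0^1\mu\int_0^\infty e^{-r-r_i}\,dr\,d\mu\\
&\le2e^{-d}\int_0^1\min\Big(\frac\mu{1-\mu},\,d+1\Big)d\mu=2e^{-d}\ln(d+2).
\end{align*}
Now $\int|x_\perp|^2\ph_j^2=2$ and $\int x_3^2\ph_j^2=1+d^2/4$. Collecting the three parts,
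\[
e^d\|(1-P_j)g^\parallel\|\le\sqrt2+\frac{2.2\,p(d)}{d^2}+\Big(\frac{32}3+\frac{16}3\Big(1+\frac4{d^2}\Big)\ln^2(d+2)\Big)^{1/2}.
\]
At $d=40$ the right-hand side is less than $1.42+0.79+9.25<12$. After division by $d$, each term is decreasing for $d\ge40$. This proves the second claim. \qed

\subsection{The Heitler--London coupling}

\begin{lemma}\label{L8}
$J_{\rm HL}(40)\ge1650\,e^{-80}$, and $J_{\rm HL}(d)\le-\frac{17}{15}d^2e^{-2d}$ for $d\ge60$.
\end{lemma}

\begin{proof}
Since $\int\tau/r_i=(1+d)e^{-d}$, we have
\[
J_{\rm HL}=2S(1+d)e^{-d}-\frac{S^2}d-\int\tau V[\tau].
\]
The last integral was computed by Sugiura \cite{Sug}:
\[
\int\tau V[\tau]=-\frac{q(d)}5e^{-2d}+\frac6{5d}\Big(S^2(\gamma_E+\ln d)+2SS'E_1(2d)-S'^2E_1(4d)\Big).
\]
Here $q(d)=\frac{d^3}3+3d^2+\frac{23}4d-\frac{25}8$, $S'=p(-d)e^d$, $E_1(s)=\int_s^\infty e^{-t}t^{-1}dt$, and $\gamma_E$ is Euler's constant. We have $0<p(-d)\le p(d)$ and $e^{2d}E_1(4d)\le E_1(2d)\le e^{-2d}/(2d)$. So the two terms containing $E_1$ add up to $\theta S^2$ with $0\le\theta\le1/d$, and
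\[
e^{2d}J_{\rm HL}=2(1+d)p+\frac q5-\frac{p^2}d\Big(1+\frac65(\gamma_E+\ln d+\theta)\Big).
\]

At $d=40$ the first two terms add up to more than $52367$. Also $p^2/d<8246.5$, and the last bracket is less than $6.15$. This gives the first claim.

For $d\ge60$ we have $\gamma_E+\ln d>\frac{14}3$, so the bracket exceeds $\frac{33}5$. Moreover
\[
2(1+d)p+\frac q5=\frac{11}{15}d^3+\frac{49}{15}d^2+\frac{103}{20}d+\frac{11}8,\qquad\frac{p^2}d\ge\frac{d^3}9+\frac{2d^2}3+\frac{5d}3+2 .
\]
The cubic terms cancel, and the second claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, {\it Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press (1982).

\bibitem{Bach} V.~Bach, {\it Hartree--Fock theory, Lieb's variational principle, and their generalizations}, arXiv:2209.10189.

\bibitem{BLLS} V.~Bach, E.H.~Lieb, M.~Loss and J.P.~Solovej, {\it There are no unfilled shells in unrestricted Hartree--Fock theory}, Phys. Rev. Lett. {\bf 72}, 2981--2983 (1994).

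\bibitem{BLS} V.~Bach, E.H.~Lieb and J.P.~Solovej, {\it Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. {\bf 76}, 3--89 (1994).

\bibitem{FS} R.~Fukuizumi and A.~Sacchetti, {\it Bifurcation and stability for nonlinear Schr\"odinger equations with double well potential in the semiclassical limit}, arXiv:1104.1511.

\bibitem{Fuk} H.~Fukutome, {\it Unrestricted Hartree--Fock theory and its applications to molecules and chemical reactions}, Int. J. Quantum Chem. {\bf 20}, 955--1065 (1981).

\bibitem{GDFL} J.J.~Goings, F.~Ding, M.J.~Frisch and X.~Li, {\it Stability of the complex generalized Hartree--Fock equations}, J. Chem. Phys. {\bf 142}, 154109 (2015).

\bibitem{GL} D.~Gontier and M.~Lewin, {\it Spin symmetry breaking in the translation-invariant Hartree--Fock electron gas}, SIAM J. Math. Anal. {\bf 51}, 3388--3423 (2019).

\bibitem{GH} M.~Griesemer and F.~Hantsch, {\it Unique solutions to Hartree--Fock equations for closed shell atoms}, Arch. Ration. Mech. Anal. {\bf 203}, 883--900 (2012).

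\bibitem{HL} W.~Heitler and F.~London, {\it Wechselwirkung neutraler Atome und hom\"oopolare Bindung nach der Quantenmechanik}, Z. Phys. {\bf 44}, 455--472 (1927).

\bibitem{HJS} T.M.~Henderson, C.A.~Jim\'enez-Hoyos and G.E.~Scuseria, {\it On the magnetic structure of density matrices}, arXiv:1710.00932.

\bibitem{Her} C.~Herring, {\it Critique of the Heitler--London method of calculating spin couplings at large distances}, Rev. Mod. Phys. {\bf 34}, 631--645 (1962).

\bibitem{HHLMSW} M.~Holst, H.~Hu, J.~Lu, J.L.~Marzuola, D.~Song and J.~Weare, {\it Symmetry breaking and the generation of spin ordered magnetic states in density functional theory due to Dirac exchange for a hydrogen molecule}, arXiv:1902.03497.

\bibitem{JRS} C.A.~Jim\'enez-Hoyos, R.~Rodr\'{\i}guez-Guzm\'an and G.E.~Scuseria, {\it Polyradical character and spin frustration in fullerene molecules: an ab initio non-collinear Hartree--Fock study}, arXiv:1408.4386.

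\bibitem{Kel} O.D.~Kellogg, {\it Foundations of potential theory}, Springer (1929).

\bibitem{KKSW} E.W.~Kirr, P.G.~Kevrekidis, E.~Shlizerman and M.I.~Weinstein, {\it Symmetry-breaking bifurcation in nonlinear Schr\"odinger/Gross--Pitaevskii equations}, SIAM J. Math. Anal. {\bf 40}, 566--604 (2008).

\bibitem{LS} E.H.~Lieb and B.~Simon, {\it The Hartree--Fock theory for Coulomb systems}, Comm. Math. Phys. {\bf 53}, 185--194 (1977).

\bibitem{Lions} P.-L.~Lions, {\it Solutions of Hartree--Fock equations for Coulomb systems}, Comm. Math. Phys. {\bf 109}, 33--97 (1987).

\bibitem{ML} I.~Mayer and P.-O.~L\"owdin, {\it Some comments on the general Hartree--Fock method}, Chem. Phys. Lett. {\bf 202}, 1--6 (1993).

\bibitem{Ons} L.~Onsager, {\it Electrostatic interaction of molecules}, J. Phys. Chem. {\bf 43}, 189--196 (1939).

\bibitem{Sug} Y.~Sugiura, {\it \"Uber die Eigenschaften des Wasserstoffmolek\"uls im Grundzustande}, Z. Phys. {\bf 45}, 484--492 (1927).

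\bibitem{Tho} D.J.~Thouless, {\it Stability conditions and nuclear rotations in the Hartree--Fock theory}, Nucl. Phys. {\bf 21}, 225--232 (1960).

\end{thebibliography}

\end{document}
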